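\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\para}{\bigskip\noindent}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Robust standard errors for any number of controls: Leverage-regularized estimation of group variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Regression studies often adjust for so many controls that the residual degrees of freedom $r$ are far fewer than the sample size $n$. Available guarantees for heteroskedasticity-robust standard errors then require bounds on the leverages. We remove this requirement when the mean of the regressor of interest is, at least approximately, linear in the controls. We estimate group-specific error variances from a ridge-penalized system of moment equations. The resulting $t$-test i) is asymptotically exact for every matrix of controls as soon as $r\to\infty$; ii) does not depend on the coefficients of the controls; iii) allows dependence within clusters of bounded size.

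\para
The variance estimate has relative error of order $\min(r^{-1/3},\sqrt n/r)$, and we prove that this is the best possible order over all designs. We also show that the condition on the regressor cannot be dropped, and we characterize the fixed designs for which consistent robust standard errors exist.
\end{abstract}

\section{Introduction}
Inference on one regression coefficient in the presence of controls is among the most common tasks in applied statistics. When the errors share one variance, the number of controls hardly matters: one divides the residual sum of squares by the residual degrees of freedom $r$, and this is consistent if $r\to\infty$. When the variances are unknown and unequal, one uses the standard errors of Eicker (1963) and White (1980). These become inconsistent when the number of controls is proportional to the sample size $n$ (Cattaneo, Jansson and Newey, 2018), as happens with fixed effects and series expansions. This raises the question whether $r\to\infty$ is also sufficient under heteroskedasticity.

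\para
Two partial answers are available. Cattaneo, Jansson and Newey (2018) use the variance estimates of Hartley, Rao and Kiefer (1969), and prove validity when all leverages stay below $1/2$ by a margin. Their theory therefore stops at $n/2$ controls. Kline, Saggio and S{\o}lvsten (2020) and Jochmans (2022) use leave-one-out estimates, for which leverages bounded away from 1 suffice. Those estimates change when a combination of the controls is added to the response, so the size of the regression function has to be restricted too. In both approaches $r$ must be at least a fixed fraction of $n$. To our knowledge, the general question has remained open.

\para
Our starting point is an idea that van de Wiel et al.\ (2014) use to choose group penalties in ridge regression. Squares of linear statistics, collected per group, have expectations that are linear in the group variances, so these variances solve a linear system. They report that the solution can be very unstable in high dimensions. The same is true of our system, and the bound of $1/2$ serves precisely to exclude this. However, a standard error involves only \emph{one} linear combination of the solution. We show that this combination is stable even when the system is singular, and that a ridge penalty proportional to one minus the leverage handles all remaining designs.

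\para
We first derive the estimate and answer the question affirmatively for a regressor whose mean is linear in the controls (Theorem 1). Next, we allow approximation errors in both regressions (Theorem 2), and determine what is possible for an arbitrary fixed regressor (Theorem 3). We then prove a matching lower bound (Theorem 4). Two examples show that neither the penalty nor the condition on the regressor can be removed. Related methods and limitations are discussed at the end.

\subsection{Least squares with many controls}
Let $W$ be any matrix of controls with $n$ rows. We treat it as fixed; if it is random, all statements are conditional on it. Let $M$ be the orthogonal projection on the complement of its column space, and let $r=\tr M\geq1$. The leverage of observation $i$ is $1-M_{ii}$. The model is
\begin{equation}\label{model}
y=x\beta+W\gamma+u,\qquad x=W\pi+V,
\end{equation}
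with scalar $\beta$ and unrestricted $\gamma,\pi$. The second equation holds, for example, for a randomized treatment when $W$ spans the assignment probabilities, and for jointly Gaussian regressors.

\para
The observations are partitioned into known groups of size at most $m$. The case $m=1$ is plain heteroskedasticity. We assume that the pairs of blocks $(V_g,u_g)$ are independent across groups $g$, and that for some $\kappa\ge1$
\begin{equation}\label{ass}
\begin{gathered}
EV_g=0,\qquad E\|V_g\|^4\le\kappa,\qquad E\|MV\|^2\ge r/\kappa,\\
E[u_g|V_g]=0,\qquad E[\|u_g\|^4|V_g]\le\kappa,\qquad \Sigma_g:=E[u_gu_g^T|V_g]\succeq I/\kappa .
\end{gathered}
\end{equation}
So $\Sigma_g$ may depend in any way on $g$, on $W$ and on the regressor values of that group. Let $\Sigma$ be the block-diagonal matrix of the $\Sigma_g$ and let $\Gamma=\text{Cov}(V)$. Both have operator norm at most $\sqrt\kappa$.

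\para
Below, $C$ denotes constants that depend only on $\kappa$ and $m$. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ and $\langle\cdot,\cdot\rangle$ are the Frobenius norm and inner product, and $\circ$ is the element-wise product. The $e_i$ are the unit vectors. Blocks are padded with zeros where needed.

\para
Put $v=Mx=MV$, $P=vv^T/\|v\|^2$ and $\bar M=M-P$. The least squares estimate and residuals are
$$\hat\beta=\beta+v^Tu/\|v\|^2,\qquad \hat u=\bar My=\bar Mu .$$
Hence $\Var(\hat\beta|x)=\Omega/\|v\|^4$, with $\Omega=v^T\Sigma v$. Our task is to estimate $\Omega$. We will often use the following standard bound.

\para
{\bf Lemma 1} {\it If $\xi$ has independent centered blocks with $E\|\xi_g\|^4\le\kappa$, then $\Var(\xi^TA\xi)\le2\kappa\|A\|_F^2$ for every symmetric $A$.}

\noindent
{\bf Proof:} The terms $\xi_g^TA_{gg}\xi_g$ and $2\xi_k^TA_{kl}\xi_l$, $k<l$, are uncorrelated. Their variances are at most $\kappa\|A_{gg}\|_F^2$ and $4\kappa\|A_{kl}\|_F^2$. \hfill$\Box$

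\subsection{Moment estimation of group variances}
For each group $g$ we have
\begin{equation}\label{system}
E[(Mu)_g(Mu)_g^T\,|\,x]=\sum_h M_{gh}\Sigma_hM_{hg}.
\end{equation}
Replacing the left side by $\hat u_g\hat u_g^T$ gives a linear system for the $\Sigma_h$. It has the form of the system in van de Wiel et al.\ (2014), with $M$ in the role of the ridge shrinkage matrix. For $m=1$ it reads $(M\circ M)\hat\sigma=\hat u\circ\hat u$, where $\hat\sigma$ is the vector of variances. This case goes back to Hartley, Rao and Kiefer (1969) and Rao (1970).

\para
Let $\cB$ be the space of symmetric block-diagonal matrices. The system consists of the normal equations for fitting $MBM$, $B\in\cB$, to $\hat u\hat u^T$. We add a penalty and define, for $0\le\lambda\le1$,
\begin{equation}\label{est}
\hat\Sigma\in\arg\min_{B\in\cB}\ \|\hat u\hat u^T-MBM\|_F^2+\lambda\|MB\|_F^2,\qquad \hat\Omega=v^T\hat\Sigma v .
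\end{equation}
For $m=1$ this amounts to
\begin{equation}\label{single}
[M\circ M+\lambda\diag(M_{11},\ldots,M_{nn})]\,\hat\sigma=\hat u\circ\hat u,\qquad \hat\Omega=\sum_iv_i^2\hat\sigma_i .
\end{equation}
So there is one global penalty $\lambda$, with multiplier $M_{ii}$ for observation $i$.

\para
To analyze (\ref{est}), equip $\cB$ with the semi-inner product $(B,B')=\langle MB,MB'\rangle$ and seminorm $|B|=\|MB\|_F$. Matrices supported on different groups are orthogonal. With $\mu_g=\tr M_{gg}$,
\begin{equation}\label{norm}
|B|^2=\sum_g\|B_gM_{gg}^{1/2}\|_F^2\le\sum_g\mu_g\|B_g\|^2,\qquad \sum_g\mu_g=r .
\end{equation}
Choose an orthonormal basis $B_1,B_2,\ldots$ of $\cB$, modulo the matrices with $|B|=0$, that also diagonalizes the quadratic form $\|MBM\|_F^2$. Then the matrices $K_j=MB_jM$ are Frobenius-orthogonal. Put $h_j=\|K_j\|_F^2$ and
$$\cP(Y)=\sum_{j:h_j>0}\frac{\langle K_j,Y\rangle}{h_j+\lambda}K_j,\qquad k_\lambda=\sum_{j:h_j>0}\frac{h_j}{h_j+\lambda}.$$
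The map $\cP$ is a self-adjoint contraction, and $\cP(Y)=\cP(MYM)$. Minimizing (\ref{est}) coordinate-wise gives $M\hat\Sigma M=\cP(\hat u\hat u^T)$. Therefore $\hat\Omega$ does not depend on the choice of minimizer, and
\begin{equation}\label{dual}
\hat\Omega=\hat u^TA\hat u,\qquad A=\cP(vv^T)=\cP(VV^T).
\end{equation}

\para
The point of the multipliers is that the effective number of parameters $k_\lambda$ can be bounded in terms of $r$ alone. The sum $\sum_jh_j$ is the same for all orthonormal bases, so we may compute it with a basis that has at most $m^2$ elements supported on each group. For such an element, $\|MBM\|_F^2=\|M_{gg}^{1/2}B_gM_{gg}^{1/2}\|_F^2\le\mu_g|B|^2=\mu_g$. Hence $\sum_jh_j\le m^2r$. Since also $\dim\cB\le mn$,
\begin{equation}\label{df}
k_\lambda\le\min(mn,\ m^2r/\lambda).
\end{equation}

\subsection{The bias caused by the penalty}
For $B\in\cB$, let $\cR(B)=MBM-\cP(B)$. Then
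\begin{equation}\label{bias}
\Omega-\tr(A\Sigma)=v^T\cR(\Sigma)v=V^T\cR(\Sigma)V .
\end{equation}
For $\lambda=0$ we have $\cR=0$. For $\lambda>0$ and $B$ with coordinates $b_j$, we have $\cR(B)=M\cQ(B)M$, where $\cQ(B)=\sum_j\lambda(h_j+\lambda)^{-1}b_jB_j$. Reading off coordinates gives, for $B,B'\in\cB$,
\begin{equation}\label{three}
|\cQ(B)|\le|B|,\qquad \|\cR(B)\|_F^2\le\lambda|B|^2,\qquad |\langle B',\cR(B)\rangle|\le\lambda|B||B'| .
\end{equation}
Bounding (\ref{bias}) takes some care, because $\Sigma$ itself depends on $V$.

\para
{\bf Lemma 2} {\it Under (\ref{ass}), $E|V^T\cR(\Sigma)V|\le C(\lambda r+\sqrt r)$.}

\noindent
{\bf Proof:} Assume $\lambda>0$. Let $D\in\cB$ have blocks $V_gV_g^T$. Put $Z_g=\Sigma_g-E\Sigma_g$ and $w_g=\cR(Z_g)V_g\in\mathbb R^n$, which are functions of $V_g$ only. Then $V^T\cR(\Sigma)V$ equals
\begin{equation}\label{split}
\langle D,\cR(\Sigma)\rangle+\sum_{k\ne l}V_k^T\cR(E\Sigma)V_l+\sum_{g,k,l\text{ distinct}}V_k^T\cR(Z_g)V_l+2\sum_{g\ne l}w_g^TV_l .
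\end{equation}
By (\ref{norm}), $|\Sigma|^2$, $|E\Sigma|^2$ and $E|D|^2$ are at most $Cr$, and $|Z_g|^2\le C\mu_g$. We combine these bounds with (\ref{three}).

The first term of (\ref{split}) has absolute mean at most $C\lambda r$. The second has second moment at most $C\|\cR(E\Sigma)\|_F^2\le C\lambda r$. In the third, each summand is centered in each of its three independent arguments. Summands with different index sets $\{g,k,l\}$ are therefore orthogonal, and each set occurs six times. So its second moment is at most $C\sum_gE\|\cR(Z_g)\|_F^2\le C\lambda r$.

For the last term, put $w=\sum_gEw_g$ and write
$$\sum_{g\ne l}w_g^TV_l=\sum_{g\ne l}(w_g-Ew_g)^TV_l-\sum_g(Ew_g)^TV_g+w^TV .$$
By the same orthogonality, the first two sums have second moments at most $C\sum_gE\|w_g\|^2\le C\lambda r$. As $E(w^TV)^2\le C\|w\|^2$, it remains to prove $\|w\|^2\le Cr$.

We claim that for any $Y_1,\ldots,Y_n\in\cB$,
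\begin{equation}\label{claim}
\Big\|\sum_cY_cMe_c\Big\|^2\le m\sum_c|Y_c|^2 .
\end{equation}
Indeed, $\sum_c(Me_c)_g(Me_c)_g^T=M_{gg}$. So we can write $(Me_c)_g=M_{gg}^{1/2}z_{gc}$ with $\sum_c\|z_{gc}\|^2=\text{rank}(M_{gg})\le m$. By Cauchy--Schwarz, block $g$ of the vector in (\ref{claim}) has squared norm at most $m\sum_c\|(Y_c)_gM_{gg}^{1/2}\|_F^2$. Summing over $g$ proves the claim.

Now let $g(i)$ be the group of observation $i$ and put $J_i=E[(e_i^TV)Z_{g(i)}]\in\cB$, so that $|J_i|^2\le C\mu_{g(i)}$. Using $Me_i=\sum_cM_{ic}Me_c$,
$$w=\sum_i\cR(J_i)e_i=M\sum_c\cQ\Big(\sum_iM_{ic}J_i\Big)Me_c .$$
By (\ref{claim}) and (\ref{three}),
$$\|w\|^2\le m\sum_c\Big|\sum_iM_{ic}J_i\Big|^2=m\sum_{i,j}M_{ij}(J_i,J_j)\le m\sum_i|J_i|^2\le Cr,$$
where we used $M\preceq I$ and the positive semi-definiteness of the Gram matrix. \hfill$\Box$

\subsection{Validity of the $t$-test}
Let $T=\|v\|^2(\hat\beta-\beta)/\hat\Omega^{1/2}$ be the $t$-statistic. We set $T=0$ if $\hat\Omega\le0$, and $T=\hat\Omega/\Omega=0$ if $v=0$. Let $\Phi$ be the standard normal distribution function and define
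$$\eps_\lambda=\lambda+\frac{\sqrt{r+k_\lambda}}{r},\qquad \eps_*=\min\Big(r^{-1/3},\frac{\sqrt n}{r}\Big).$$

\para
{\bf Theorem 1} {\it Assume (\ref{model}) and (\ref{ass}). For every $W,\beta,\gamma,\pi$ and every $\lambda\in[0,1]$,
$$E\min\{1,|\hat\Omega/\Omega-1|\}\le C\eps_\lambda,\qquad \sup_z|\Pr(T\le z)-\Phi(z)|\le C\eps_\lambda^{1/2}.$$
The choice $\lambda=\eps_*$ gives $\eps_\lambda\le C\eps_*\le Cr^{-1/3}$. The choice $\lambda=0$ gives $\eps_\lambda\le C\sqrt n/r$.}

\noindent
{\bf Proof:} The last two statements follow from (\ref{df}) and $r\le n$.

By (\ref{dual}), $\hat\Omega=u^T\bar MA\bar Mu$, where $A$ and $\bar M$ depend on $V$ only. Given $V$, this has mean $\tr(\bar MA\bar M\Sigma)$ and, by Lemma 1, variance at most $2\kappa\|A\|_F^2$. Moreover, $A-\bar MA\bar M=PA+\bar MAP$ is a sum of two matrices of rank at most one and norm at most $\|A\|$. Hence
\begin{equation}\label{cond}
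E\big[\,|\hat\Omega-\tr(A\Sigma)|\ \big|\ V\big]\le C\|A\|_F .
\end{equation}
Next we apply Lemma 1 to $V$. It gives $\Var(V^TK_jV)\le2\kappa h_j$, so
\begin{equation}\label{key}
E\|A\|_F^2=\|\cP(M\Gamma M)\|_F^2+\sum_{j:h_j>0}\frac{h_j\Var(V^TK_jV)}{(h_j+\lambda)^2}\le\kappa r+2\kappa k_\lambda .
\end{equation}
This is why small eigenvalues $h_j$ do no harm: the errors and the regressor each contribute one factor $h_j$ to the numerator.

By Lemma 1, $\Var(\|v\|^2)\le2\kappa r$. So the event $\mathcal E=\{\|v\|^2\ge r/(2\kappa)\}$ has probability at least $1-C/r$, and on it $\Omega\ge r/(2\kappa^2)$. From (\ref{cond}), (\ref{key}), (\ref{bias}) and Lemma 2 we obtain $E[|\hat\Omega-\Omega|1_{\mathcal E}]\le Cr\eps_\lambda$. This proves the first bound.

Given $V$, $v^Tu=\sum_gv_g^Tu_g$ is a sum of independent centered terms with total variance $\Omega$. By the Berry--Esseen inequality, the conditional distribution function of $v^Tu/\sqrt\Omega$ is within
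\begin{equation}\label{be}
C\Omega^{-3/2}\sum_gE[|v_g^Tu_g|^3|V]\le C\Omega^{-3/2}\sum_i|v_i|^3
\end{equation}
of $\Phi$. Expanding the fourth moment of $v_i=\sum_gM_{ig}V_g$ gives $Ev_i^4\le3\kappa M_{ii}^2$. So $E\sum_i|v_i|^3\le C\sum_iM_{ii}^{3/2}\le Cr$, and the unconditional distance is at most $C/\sqrt r$.

Finally, let $t=\eps_\lambda^{1/2}$, which we may assume to be at most $1/2$. By Markov's inequality, $|\hat\Omega/\Omega-1|\le t$ outside an event of probability $Ct$. Since $T=(v^Tu/\sqrt\Omega)(\Omega/\hat\Omega)^{1/2}$ and $\sup_z|\Phi(z\sqrt{1\pm t})-\Phi(z)|\le Ct$, the second bound follows. \hfill$\Box$

\para
For $m=1$, $\lambda=0$ and invertible $M\circ M$, our estimate is that of Cattaneo, Jansson and Newey (2018). Theorem 1 thus shows that in model (\ref{model}) their estimate is valid whenever $r/\sqrt n\to\infty$, whatever the leverages.

\section{Generalizing the concept I: approximately linear controls}
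In a partially linear model, $W$ consists of series terms and both regressions hold only approximately. So consider
\begin{equation}\label{approx}
y=x\beta+W\gamma+\psi+u,\qquad x=W\pi+f+V,
\end{equation}
with non-random $f$ and $\psi$. Without loss of generality, $Mf=f$ and $M\psi=\psi$. We keep the definitions $v=Mx$, $\hat u=\bar My$ and $\Omega=v^T\Sigma v$.

\para
{\bf Theorem 2} {\it Consider a sequence of models (\ref{approx}) that satisfy (\ref{ass}) with fixed $\kappa$ and $m$. Suppose that
$$\eps_\lambda\to0,\qquad (\lambda+1/r)(\|f\|^2+\|\psi\|^2)\to0,\qquad \|f\|\|\psi\|=o(\sqrt r).$$
Then $\hat\Omega/\Omega\to1$ in probability and $T\to N(0,1)$ in distribution.}

\noindent
{\bf Proof:} Now $v=v_0+f$, with $v_0=MV$ and $\|f\|=o(\sqrt r)$. So $\|v\|^2$ and $\Omega$ exceed $r/C$ with probability tending to one. The bound (\ref{be}) vanishes, because $\sum_i|v_i|^3\le4\|f\|^3+O_p(r)$. The numerator of $T$ is $v^Tu+v^T\psi$, and $v^T\psi=f^T\psi+V^T\psi=o_p(\sqrt r)$. It remains to show $\hat\Omega-\Omega=o_p(r)$.

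Let $F=vv^T-v_0v_0^T$, so that $\|F\|_F=O_p(\|f\|\sqrt r)$. Then $A=\cP(vv^T)=A_0+\cP(F)$, with $A_0=\cP(VV^T)$. By (\ref{key}), $\|A\|_F=o_p(r)$. By (\ref{three}), $|\langle F,\cR(\Sigma)\rangle|\le C\|F\|_F\sqrt{\lambda r}=o_p(r)$. Hence the argument for (\ref{cond}), together with Lemma 2, gives $u^T\bar MA\bar Mu-\Omega=o_p(r)$.

As $\hat u=\bar M(u+\psi)$, two further terms appear in $\hat\Omega$. One is $\psi^T\bar MA\bar M\psi$. The other is $2\psi^T\bar MA\bar Mu$, which given $V$ is centered with standard deviation at most $C\|A\bar M\psi\|$. Since $\|\psi-\bar M\psi\|=|v^T\psi|/\|v\|=o_p(1)$, it suffices to show that $\|A\psi\|$ and $\psi^TA\psi$ are $o_p(r)$. We split $A$ into three parts.

First, $EA_0=M\Gamma M-\cR(\Gamma)$ has norm at most $C(1+\sqrt{\lambda r})$. Multiplied by $\|\psi\|$ or by $\|\psi\|^2$, this is $o(r)$.

Second, Lemma 1 gives $\Var\langle A_0,Y\rangle\le2\kappa\|MYM\|_F^2$ for any fixed $Y$. With $Y=\psi\psi^T$ we find $\Var(\psi^TA_0\psi)\le C\|\psi\|^4=o(r^2)$. With $Y=\psi e_i^T$, summed over $i$, we find $E\|(A_0-EA_0)\psi\|^2\le Cr\|\psi\|^2=o(r^2)$.

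Third, $\|\cP(F)\psi\|\le\|F\|_F\|\psi\|=o_p(r)$. With $Y=\cP(\psi\psi^T)$, which has norm at most $\|\psi\|^2$,
$$\psi^T\cP(F)\psi=f^TYf+2f^TYV=O_p(\|f\|^2\|\psi\|^2+\|f\|\|\psi\|^2)=o_p(r).$$
This completes the proof. \hfill$\Box$

\para
If $r\to\infty$ and $\|f\|^2+\|\psi\|^2=o(r)$, the first two conditions hold when $\lambda r\to\infty$ slowly enough. If moreover $r/\sqrt n\to\infty$, they hold for $\lambda=0$.

\section{Generalizing the concept II: a fixed regressor}
Next, let $x$ be an arbitrary fixed vector with $v\neq0$. Take $m=1$, with independent centered errors that satisfy $\sigma_i=Eu_i^2\ge1/\kappa$ and $Eu_i^4\le\kappa$, where $\kappa\ge7$. The moment equations are now exact: $E(\hat u\circ\hat u)=H\sigma$, with $H=\bar M\circ\bar M$. With $a=(v\circ v)/\|v\|^2$, the target is $\Omega=\|v\|^2a^T\sigma$. In the manner of Donoho and Liu (1991), define the modulus
\begin{equation}\label{modulus}
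\omega=\max\{a^Td:\|d\|_\infty\le1,\ d^THd\le1\}=\min_c\big\{(c^THc)^{1/2}+\|a-Hc\|_1\big\}.
\end{equation}
The equality holds because the support function of the intersection of two closed convex sets with a common interior point is the infimal convolution of their support functions. Here, the support function of $\{d:d^THd\le1\}$ is $(c^THc)^{1/2}$ at $Hc$, and infinite outside the range of $H$.

\para
Our lower bounds use the familiar fact that only the residuals are informative when the coefficients are unrestricted.

\para
{\bf Lemma 3} {\it Let $z$ be a random vector and let $\gamma\sim N(0,\tau I)$ be independent of it. The total variation distance between $W\gamma+z$ and $W\gamma+Mz$ tends to zero as $\tau\to\infty$. This remains true jointly with further variables, if these and $z$ are together independent of $\gamma$.}

\noindent
{\bf Proof:} Given all variables other than $\gamma$, the two laws are Gaussian with covariance $\tau WW^T$. Their means differ by a fixed vector in the column space of $W$, so their distance tends to zero. Now apply dominated convergence. \hfill$\Box$

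\para
{\bf Theorem 3} {\it Let $c$ attain the minimum in (\ref{modulus}). Then $\hat\Omega_c=\|v\|^2c^T(\hat u\circ\hat u)$ satisfies $E|\hat\Omega_c/\Omega-1|\le C\omega$. Conversely, for every estimator $\tilde\Omega$ there is a model with Gaussian errors in which $\Pr(|\tilde\Omega/\Omega-1|>\omega/6)\ge1/3$. Hence, along a sequence of fixed designs, a uniformly consistent estimator exists if and only if $\omega\to0$.}

\noindent
{\bf Proof:} The statistic $c^T(\hat u\circ\hat u)$ has bias $(Hc-a)^T\sigma$. By Lemma 1, its variance is at most $2\kappa\|\bar M\diag(c)\bar M\|_F^2=2\kappa c^THc$. As $a^T\sigma\ge1/\kappa$, the upper bound follows.

Let $d$ attain the maximum in (\ref{modulus}), and compare Gaussian errors with $\sigma_i=1$ and with $\sigma_i=1+d_i/2$. The two values of $\Omega$ have ratio $1+\omega/2$. Since $0<\omega\le1$, no number has relative error at most $\omega/6$ for both.

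In an orthonormal basis of the range of $\bar M$, the residuals have covariances $I$ and $I+\Delta$, with $\|\Delta\|_F^2=d^THd/4\le1/4$. The Kullback--Leibler divergence is $\{\tr\Delta-\log\det(I+\Delta)\}/2\le\|\Delta\|_F^2/2$. By Pinsker's inequality, the total variation distance is at most $1/4$. Apply Lemma 3 with $(x,W)$ in place of $W$. In the limit $\tau\to\infty$, the two error probabilities, averaged over the coefficients, sum to at least $3/4$. \hfill$\Box$

\para
If all leverages of $(x,W)$ are at most $1/2-\eta$, then Gershgorin's theorem gives $H\succeq\eta I$, and so $\omega\le(\max_ia_i/\eta)^{1/2}$. This recovers the known sufficient condition.

\section{Optimality results}
We return to model (\ref{model}). Under equal variances the relative error is of order $r^{-1/2}$. The slower rate in Theorem 1 turns out to be the true price of heteroskedasticity, for all combinations of $n$ and $r$. The proof uses the chi-square method for mixtures (Ingster and Suslina, 2003).

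\para
{\bf Theorem 4} {\it There are absolute constants $c>0$ and $r_0$ with the following property. For all $n\ge r\ge r_0$ there is a matrix $W$, with $n$ rows and $r$ residual degrees of freedom, such that every estimator $\tilde\Omega$ satisfies
$$\Pr(|\tilde\Omega/\Omega-1|>c\,\eps_*)\ge1/3$$
in some Gaussian model (\ref{model}), (\ref{ass}) with $m=1$ and $\kappa=7$.}

\noindent
{\bf Proof:} {\it The design.} Let $\ell=1+\lfloor\min(n/r,r^{1/3})\rfloor$, so that $2\le\ell\le2r^{1/3}$. Split the coordinates of $\mathbb R^r$ into $L=\lfloor r/\ell\rfloor\ge r/(2\ell)$ blocks of size $\ell$ and a remainder. We build an $n\times r$ matrix $U$. For every pair $j<k$ within a block, it has the two rows $(e_j\pm e_k)^T/\sqrt{2(\ell-1)}$. For every remaining coordinate $j$, it has the row $e_j^T$. This uses at most $r(\ell-1)\le n$ rows, and all other rows are zero. Then $U^TU=I$, and we choose $W$ such that $M=UU^T$.

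{\it The hypotheses.} Take $\beta=0$, and let $V$ and $u$ be independent centered Gaussian vectors with the same diagonal covariance $\Sigma$. Under the null hypothesis, $\Sigma=I$. Under the alternative, we draw independent uniform signs $z_{jk}$ and give the two rows of pair $(j,k)$ the variances $1\pm\theta z_{jk}$; all other variances are 1. Here $\theta^2=c_0(\ell^3/r)^{1/2}$, and the absolute constant $c_0$ is small enough that $\theta\le1/2$.

Given the signs, $\xi=U^TV$ and $U^Tu$ are independent $N(0,I+\Delta)$ vectors. The matrix $\Delta$ is zero on the remainder. On each block it equals $\theta Z/(\ell-1)$, where $Z$ is the symmetric matrix of signs with zero diagonal. Such a block has operator norm at most $\theta$ and squared Frobenius norm between $\theta^2$ and $2\theta^2$.

{\it The hypotheses are close.} Let $\Delta_1,\Delta_1'$ be independent copies of one block and put $X=\Delta_1\Delta_1'$. For centered Gaussian densities $\phi$, direct integration gives $\int\phi_{I+\Delta_1}\phi_{I+\Delta_1'}/\phi_I=\det(I-X)^{-1/2}$. So the chi-square divergence between the two laws of $(U^TV,U^Tu)$ satisfies
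$$1+\chi^2=\big[E\det(I-X)^{-1}\big]^L .$$
Let $\rho=\max(|\tr X|,\|X\|_F)\le2\theta^2\le1/2$. Expand
$$\det(I-X)^{-1}=\exp\Big(\sum_{j\ge1}\tr(X^j)/j\Big)=\sum_{k\ge0}s_k,$$
with $s_k$ homogeneous of degree $k$ in $X$. Since $|\tr(X^j)|\le\rho^j$, comparison with the series of $1/(1-\rho)$ gives $|s_k|\le\rho^k$. Odd terms have mean zero by symmetry. Counting pairs of equal signs gives
$$E(\tr X)^2=\frac{2\theta^4\ell}{(\ell-1)^3},\qquad E\tr(X^2)=\frac{\theta^4\ell}{(\ell-1)^3}.$$
Hence $Es_2=E[(\tr X)^2+\tr(X^2)]/2\le C\theta^4/\ell^2$.

The terms with $k\ge4$ sum to at most $2\rho^4$. A sum of $N$ independent signs has fourth moment at most $3N^2$. This gives $E(\tr X)^4\le C\theta^8/\ell^4$ and, conditioning on $\Delta_1'$, $EX_{jk}^4\le C\theta^8/\ell^6$. So $E\|X\|_F^4\le\ell^2\sum_{j,k}EX_{jk}^4\le C\theta^8/\ell^2$. Altogether,
$$1+\chi^2\le\exp(CL\theta^4/\ell^2)\le\exp(Cc_0^2)\le5/4$$
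for small $c_0$. The total variation distance is then at most $\chi/2\le1/4$. Give $\pi$ and $\gamma$ independent $N(0,\tau I)$ priors and apply Lemma 3 twice. As $\tau\to\infty$, the two error probabilities of any test based on $(x,y)$ sum to at least $3/4-o(1)$.

{\it The targets are far apart.} Under the null hypothesis, $\Omega=\|v\|^2$. Under the alternative, $\Omega=\|v\|^2+\xi^T\Delta\xi$ and $\|v\|=\|\xi\|$. Given the signs, $\xi^T\Delta\xi$ has mean $\|\Delta\|_F^2\ge L\theta^2\ge c_0\sqrt{r\ell}/2$ and variance at most $5\|\Delta\|_F^2$. Also, $\|\xi\|^2$ has mean $r$ and variance at most $5r$. So, with probability tending to one as $r\to\infty$, uniformly in $n$,
$$\Omega/\|v\|^2\ge1+\eta,\qquad \eta=\frac{c_0}{8}\sqrt{\ell/r}\ge\frac{c_0}{8}\eps_* .$$
Consider the test that rejects when $\tilde\Omega/\|v\|^2>1+\eta/3$, and note that $(1-\eta/3)(1+\eta)>1+\eta/3$. If $\Pr(|\tilde\Omega/\Omega-1|>\eta/3)<1/3$ held in all models, the error probabilities of this test would sum to at most $2/3+o(1)$. This is a contradiction for large $r$. \hfill$\Box$

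\section{Examples: two difficult designs}
\subsection{Is the penalty needed?}
Take the design of Theorem 4 with a single block of size $\ell=r\ge3$, so that $n=r(r-1)$. The matrices $(e_j\pm e_k)(e_j\pm e_k)^T$ span all symmetric $r\times r$ matrices. For $\lambda=0$, (\ref{est}) therefore fits $\hat u\hat u^T$ exactly, and
$$\hat\Omega=(v^T\hat u)^2=0$$
for every data set. So the condition $r/\sqrt n\to\infty$ for the unpenalized estimate cannot be weakened to $r\ge\sqrt n$. With $\lambda=r^{-1/3}$, the test is asymptotically exact on the same design.

\subsection{Is the condition on the regressor needed?}
Consider a panel of $n/2$ units and two periods. Let $W$ span the unit effects that sum to zero. Then $r=n/2+1$ and all leverages equal $1/2-1/n$. Let $d$ equal $1$ in the first period and $-1$ in the second, and let $\mathbf 1$ be the vector of ones. Multiplication by $\diag(d)$ interchanges unit effects and within-unit contrasts, so
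$$M\diag(d)M=(\mathbf 1d^T+d\mathbf 1^T)/n .$$
The non-zero eigenvalues of this matrix are $1$ and $-1$.

\para
Take $x=f+V$, with standard Gaussian $V$ and $f=(\mathbf 1+d)/2$. Then $Mf=f$ and $\|f\|^2\le r$. Take $\beta=0$ and $\psi=0$, and compare Gaussian errors, independent of $V$, with $\Sigma=I$ and with $\Sigma=I+\diag(d)/2$. Since $\|v\|^2/n\to1$ and $v^T\diag(d)v/n\to1/2$ in probability, $\Omega/n$ tends to $1$ in the first model and to $5/4$ in the second. Yet the two laws of $(x,My)$ have Kullback--Leibler divergence $\log(4/3)/2$, and hence total variation distance below $0.3$. By Lemma 3, no estimator of $\Omega$ is uniformly consistent. So the condition $\|f\|^2=o(r)$ in Theorem 2 cannot be relaxed to $O(r)$, for any method.

\section{Discussion}
The results explain the role of the leverage bound of $1/2$. Cattaneo, Jansson and Newey (2018) allow $\|f\|^2$ to be of order $n$, and the second example shows that in that generality their margin below $1/2$ cannot simply be dropped. Once the controls capture the mean of the regressor, no leverage bound is needed at all. What remains is $r\to\infty$, without which even a common variance cannot be estimated consistently.

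\para
The unpenalized system has also been studied by Dobriban and Su (2018) for random designs and by D'Adamo (2018) for clusters. Those analyses rest on bounds for the inverse of the coefficient matrix, which (\ref{key}) avoids. Trading bias for variance in quadratic estimation is an old idea (LaMotte, 1973). Our additions are the choice of multipliers and the resulting guarantee for every design. Leave-one-out estimates use the response itself as well as the residuals. They can therefore profit from a small regression function, whereas our upper and lower bounds concern performance uniformly over the coefficients.

\para
For $\lambda=0$, the method extends to other forms of dependence. The bias then vanishes, and the first bound of Theorem 1 uses independence only through the conclusion of Lemma 1, for $V$ and for $u$ given $V$. Suppose that this conclusion holds, along with the same centering conditions and the same bounds on $\Sigma$, $\Gamma$ and $E\|MV\|^2$. Then $\cB$ may be any linear space of symmetric matrices that contains $\Sigma$, and the relative error is of order at most $\sqrt{r+\dim\cB}/r$. This includes banded and two-way clustered covariances, although normality of $v^Tu$ then needs a separate argument.

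\para
Some limitations remain. Our penalized results assume bounded group sizes, and we do not claim that the rate of the normal approximation is optimal. Like other moment estimates, $\hat\Omega$ can be negative, although with probability at most $C\eps_\lambda$. We have not studied its small-sample behavior numerically. Computation is simple: the penalty $\lambda=\eps_*$ depends only on $n$ and $r$, and for $m=1$ one solves the single $n\times n$ system (\ref{single}).

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Cattaneo, M.D., Jansson, M. and Newey, W.K. (2018). Inference in linear regression models with many covariates and heteroscedasticity. {\it J. Amer. Statist. Assoc.}, 113, 1350--1361.
\item D'Adamo, R. (2018). Cluster-robust standard errors for linear regression models with many controls. arXiv preprint.
\item Dobriban, E. and Su, W.J. (2018). Robust inference under heteroskedasticity via the Hadamard estimator. arXiv preprint.
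\item Donoho, D.L. and Liu, R.C. (1991). Geometrizing rates of convergence, II. {\it Ann. Statist.}, 19, 633--667.
\item Eicker, F. (1963). Asymptotic normality and consistency of the least squares estimators for families of linear regressions. {\it Ann. Math. Statist.}, 34, 447--456.
\item Hartley, H.O., Rao, J.N.K. and Kiefer, G. (1969). Variance estimation with one unit per stratum. {\it J. Amer. Statist. Assoc.}, 64, 841--851.
\item Ingster, Y.I. and Suslina, I.A. (2003). {\it Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\item Jochmans, K. (2022). Heteroscedasticity-robust inference in linear regression models with many covariates. {\it J. Amer. Statist. Assoc.}, 117, 887--896.
\item Kline, P., Saggio, R. and S{\o}lvsten, M. (2020). Leave-out estimation of variance components. {\it Econometrica}, 88, 1859--1898.
\item LaMotte, L.R. (1973). Quadratic estimation of variance components. {\it Biometrics}, 29, 311--330.
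\item Rao, C.R. (1970). Estimation of heteroscedastic variances in linear models. {\it J. Amer. Statist. Assoc.}, 65, 161--172.
\item van de Wiel, M.A., Lien, T.G., Verlaat, W., van Wieringen, W.N. and Wilting, S.M. (2014). Better prediction by use of co-data: Adaptive group-regularized ridge regression. arXiv:1411.3496.
\item White, H. (1980). A heteroskedasticity-consistent covariance matrix estimator and a direct test for heteroskedasticity. {\it Econometrica}, 48, 817--838.
\end{list}

\end{document}
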